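# Large-Eddy Simulation closures of passive scalar turbulence: statistics of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subgrid closures are studied for the steady three-dimensional Kraichnan model, with velocity exponent $0<\xi<2$. Earlier systematic closures were matched to the two-point function, and it was left open whether higher-order statistics need different coefficients. For a class of eddy-diffusivity closures at scale $l$, we prove that the error on every smooth large-scale statistic is $c\,B\,l^{5-\xi}$, up to a higher power of $l$. The factor $B$ depends on the statistic but not on the filter. The factor $c$ is an explicit integral that depends on the filter but not on the statistic. It is positive for damping filters, and it vanishes when a band of resolved velocity modes is amplified by a definite amount. This one choice cancels the leading error for moments of all orders. At Kolmogorov scaling, every $n$-point correlation at distinct points is then reproduced with error $O(l^s)$ for all $s<25/6$. The two-point function is reproduced to all orders in $l/r$.

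## 1. Introduction

A turbulent flow excites far more degrees of freedom than a computer can follow. Large-Eddy Simulation (LES) keeps those above a length $l$ and represents the others by a closure (Meneveau & Katz 2000). Closures are usually calibrated on second-order quantities, such as a spectrum. Advected scalars are strongly intermittent (Falkovich, Gawędzki & Vergassola 2001), so it is not evident that the same calibration serves for the intense fluctuations measured by high moments.

The model of Kraichnan (1968, 1994) allows this question to be posed precisely. Martins Afonso, Celani, Festa & Mazzino (2003) used it to derive closures by matching the two-point function in powers of $l/r$, where $r$ is the separation. They obtained a constant eddy diffusivity, with error $(l/r)^2$, and a mixed model, with a stated error $(l/r)^4$. Celani, Martins Afonso & Mazzino (2006) later corrected the second closure. The corrected version has error $(l/r)^{2+\xi}$ and is not Galilean invariant. Both papers ask whether higher-order correlations would lead to the same closure with the same coefficients.

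The closest later work is that of Bätge & Wilczek (2021), who averaged a one-dimensional model over its small-scale velocity. They mapped second-order statistics exactly and found numerically that higher-order large-scale statistics are also captured. Rigorous eddy-diffusivity limits, with rates, are known when the whole velocity field is moved to small scales (Galeati 2019; Flandoli, Galeati & Luo 2021). Recent simulations show how much a finite spectral cutoff affects scalar statistics (Li, Considera & Thalabard 2026).

Here we determine the leading closure error for statistics of every order, in a flow without scale separation, and then remove it. Two properties of the model make this possible:

- The past and the future of the velocity are independent. The error is therefore an exact interaction between the modelled scalar and an independent adjoint field.
- Each field enters this interaction through a pair of nearby points, whatever the statistic considered. No knowledge of the anomalous exponents is needed.

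## 2. LES closures for statistics of arbitrary order

The scalar obeys

$$\partial_t\theta+\boldsymbol v\cdot\nabla\theta=\kappa_0\Delta\theta+f\tag{2.1}$$

in $\mathbb R^3$. From now on $\theta$ denotes the steady state in the limit $\kappa_0\to0$, and the integral scale is the unit of length. The velocity ensemble is specified in §3.1. Its spectral density is $C_vk^{-3-\xi}$ for $k\ge1$, which gives the longitudinal pair diffusivity $2D_0r^\xi$ in the inertial range.

Let $h(k)\ge0$ be smooth, equal to $1$ near $k=0$ and to $0$ for $k\ge1$. We consider the closures

$$\partial_t\theta_l+\boldsymbol v_l\cdot\nabla\theta_l=\kappa_hl^\xi\Delta\theta_l+f,\qquad \hat{\boldsymbol v}_l(\boldsymbol k)=h(lk)\,\hat{\boldsymbol v}(\boldsymbol k),\tag{2.2}$$

$$\kappa_h=\frac{4\pi C_v}{3}\int_0^\infty(1-h^2)\,k^{-1-\xi}\,dk .\tag{2.3}$$

The filter $h$ is called *admissible* if $\kappa_h>0$. It may exceed $1$ at some wavenumbers. Equation (2.2) is Galilean invariant, obeys the maximum principle, and uses only velocity modes with $k\le1/l$. Its steady solution is written $\theta_l$. The prediction for a coarse-grained field $G_l*\theta$ is $G_l*\theta_l$.

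With $j_1$ the spherical Bessel function, define

$$R_h(r)=8\pi C_v\int_0^\infty(1-h^2)\,k^{-1-\xi}\,\frac{j_1(kr)}{kr}\,dk,$$

$$c(h)=\frac{4\pi}{9}\int_0^\infty r^4\left[\frac1{2D_0r^\xi}-\frac1{2D_0r^\xi+R_h(r)}\right]dr .\tag{2.4}$$

The statistics to be predicted are $\langle\Phi((\theta,\varphi))\rangle$, where $(\theta,\varphi)=\int\theta\varphi\,d^3x$. The probe $\varphi\not\equiv0$ is smooth and compactly supported. The function $\Phi$ is smooth, with derivatives of polynomial growth. This class contains the characteristic functional, and the structure functions of any order of the field smoothed at a fixed scale. We write $|\cdot|_s$ for the norm of $L^s(\mathbb R^3)$.

The argument has three steps:

(i) we derive an exact formula for the error on an arbitrary statistic;

(ii) we show that nearby points follow the two-point constant-flux law even when the average is weighted by that statistic;

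(iii) we insert this law in the error formula and choose $h$ so that the leading term vanishes.

The results are stated here and derived in §3.

**Theorem.** *Let $0<\xi<2$ and $0<\delta<\frac34\min(\xi,2-\xi)$.*

**(A)** *There is a number $B(\Phi,\varphi)$ such that, for every admissible $h$, as $l\to0$,*

$$\langle\Phi((\theta,\varphi))\rangle-\langle\Phi((\theta_l,\varphi))\rangle=c(h)\,B(\Phi,\varphi)\,l^{5-\xi}+O(l^{5-\xi+\delta}).\tag{2.5}$$

*One has $B>0$ for $\Phi(X)=X^{2n}$, $n\ge1$. Moreover, the left side of (2.5) is at most $C\sup|\Phi''|\,|\varphi|_2^2\,l^{5-\xi}$ in modulus, with $C$ independent of $\Phi$ and $\varphi$.*

**(B)** *If $0\le h\le1$, then $c(h)>0$. There is an admissible filter $h_\star$, given in §3.5, with $c(h_\star)=0$.*

**(C)** *For $h=h_\star$ and every $n$, locally uniformly over distinct points,*

$$\langle\theta(\boldsymbol x_1)\cdots\theta(\boldsymbol x_n)\rangle-\langle\theta_l(\boldsymbol x_1)\cdots\theta_l(\boldsymbol x_n)\rangle=O(l^{5-\xi+\delta}).\tag{2.6}$$

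*For $n=2$ and any admissible $h$, the difference is $O(r^{2-\xi}(l/r)^N)$ for every $N$, uniformly in $4l\le r\le1$. Both statements also hold after top-hat filtering of the two fields at scale $l$.*

For damping filters, the error on every even moment is thus exactly of order $l^{5-\xi}$. The single condition $c(h)=0$ removes that error for all moments at once. At the Kolmogorov value $\xi=4/3$, the powers of $l$ in the error at distinct points compare as follows.

| Closure | $n=2$ | $n>2$ |
|---|---|---|
| Constant eddy diffusivity, top-hat filter (2003) | $2$ | not treated |
| Mixed model (2003, later corrected) | stated as $4$ | not treated |
| Corrected closure (2006) | $10/3$ | not treated |
| Eq. (2.2), any admissible $h$ | every power | at least $11/3$ |
| Eq. (2.2), $h=h_\star$ | every power | every power below $25/6$ |

## 3. A systematic expansion of the closure error

### 3.1 The Kraichnan model

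The velocity and the forcing are independent centred Gaussian fields, white in time, with spatial covariances $Q(\boldsymbol r)$ and $F(r)$. Advection is understood in the Stratonovich sense. The function $F$ is isotropic and of Schwartz class, with positive Fourier transform, and

$$Q(\boldsymbol r)=\int e^{i\boldsymbol k\cdot\boldsymbol r}\hat Q(\boldsymbol k)\,d^3k,\qquad \hat Q=C_v\,\chi(k)\,k^{-3-\xi}\Big(I-\frac{\boldsymbol k\boldsymbol k}{k^2}\Big).$$

The smooth cutoff $0\le\chi\le1$ vanishes near $0$ and equals $1$ for $k\ge1$. Then $Q(0)=2KI$ for a constant $K$, and

$$Q(0)-Q(\boldsymbol r)=D_0r^\xi\Big[(2+\xi)I-\xi\frac{\boldsymbol r\boldsymbol r}{r^2}\Big]+O(r^2).\tag{3.1}$$

We set

$$\gamma=2-\xi,\qquad\alpha=\min(\xi,\gamma),\qquad p=5-\xi=3+\gamma,$$

and take $l$ so small that $h(lk)=1$ for $k\le2$. The notation $U\lesssim V$ means $|U|\le CV$. The notation $U\prec V$, or $U=O_\prec(V)$, means $|U|\le C_\sigma l^{-\sigma}V$ for every $\sigma>0$. Constants never depend on filter scales. We write $\|Y\|_q=\langle|Y|^q\rangle^{1/q}$. For a kernel $T$ we write $T[j]=\iint j(\boldsymbol x)\cdot T(\boldsymbol x-\boldsymbol y)j(\boldsymbol y)$.

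Let $Q_l$ be the covariance of $\boldsymbol v_l$. By (2.3), $Q_l(0)/2+\kappa_hl^\xi I=KI$. Hence **every closure has the same Itô drift** $K\Delta\theta_l$. The coefficients of (2.2) are smooth in space, so the usual calculus of stochastic flows applies (Kunita 1990).

The pair diffusivity of the closure is

$$D_l(\boldsymbol r)=Q(0)-Q_l(\boldsymbol r)=2\kappa_hl^\xi I+\int(1-\cos\boldsymbol k\cdot\boldsymbol r)\,h(lk)^2\hat Q\,d^3k .$$

It is divergence free. We call its longitudinal component $a_l(r)$. For every $N$,

$$D_l\asymp\min(r+l,1)^\xi I,\qquad |Q-Q_l|\lesssim l^\xi(1+r/l)^{-N}.\tag{3.2}$$

The lower bound comes from $\kappa_h$ when $r\lesssim l$, and from the shell $k\asymp\max(1/r,1)$ otherwise. The second estimate holds because $(1-h^2)k^{-3-\xi}(I-\boldsymbol{kk}/k^2)$ is a smooth integrable symbol. For the same reason, all derivatives of $Q-Q_l$ are $O(l^N)$ away from $\boldsymbol r=0$.

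The two-point function solves $D_l:\nabla\nabla C_l=-F$. We also need the constant-flux profile $S_l$, which solves $D_l:\nabla\nabla S_l=2$. They are

$$C_l(r)=\int_r^\infty\frac{ds}{s^2a_l(s)}\int_0^sF(s')s'^2ds',\qquad S_l(r)=\int_0^r\frac{2s\,ds}{3a_l(s)}\lesssim r^\gamma(1+r)^\xi .\tag{3.3}$$

For a field $\vartheta$ with diffusivity $\kappa$, put

$$A^\vartheta=[\vartheta(\boldsymbol x)-\vartheta(\boldsymbol y)]^2,\qquad \varepsilon^\vartheta=2\kappa|\nabla\vartheta|^2,\qquad \boldsymbol x=\boldsymbol z+\tfrac12\boldsymbol r,\quad\boldsymbol y=\boldsymbol z-\tfrac12\boldsymbol r .$$

The superscript $\theta$ will always refer to $\theta_l$. By (3.3), $\langle A^\theta\rangle\lesssim r^\gamma$ and $\langle\varepsilon^\theta\rangle=F(0)$.

Fix a non-increasing *reference filter* $h_0$, equal to $1$ on $[0,1/2]$. The reference closures converge to $\theta$ as their scale tends to zero. This fact and the following estimates are proved in Appendix A.

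Let $|g|_*=|g|_1+|g|_2$ and $P=e^{\Lambda^2\Delta}$, with $l\le\Lambda\le1$. Let $H$ be a smooth, symmetric, divergence-free matrix field with $|H|\lesssim1$; constant matrices are allowed. For all finite $q$ and all $m$,

$$\|\nabla^m\theta_l(\boldsymbol x)\|_q\lesssim l^{-m},\tag{3.4}$$

$$\|(\theta_l,g)\|_q+\|(\nabla\theta_l,g)\|_q\lesssim|g|_*,\tag{3.5}$$

$$\|(\theta_l,g-Pg)\|_q\prec\Lambda^{3/2}|g|_*,\qquad \|(H:\nabla\nabla\theta_l,Pg)\|_q\prec\Lambda^{-1/2}|g|_* .\tag{3.6}$$

Call a closure $\theta^c$ *coarser* than $\theta_l$ if its velocity spectrum is everywhere at most that of $\boldsymbol v_l$. Only laws matter, so we may then realize $\boldsymbol v_l$ as $\boldsymbol v^c$ plus an independent field. If the two filter scales are comparable,

$$\theta^c=\langle\theta_l\mid\boldsymbol v^c,f\rangle,\qquad\|(\theta_l-\theta^c,g)\|_q\lesssim l^{3/2}|g|_2 .\tag{3.7}$$

Finally, we shall often use Hölder's inequality in the form $\langle|Y|W\rangle\le\|Y\|_q\langle W\rangle^{1-2/q}\|W\|_2^{2/q}$, for $W\ge0$. Taking $q$ large gives the rule

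$$\|Y\|_q\prec y\ \text{ for all }q,\quad\langle W\rangle\lesssim w,\quad\|W\|_2\lesssim l^{-C}w\quad\Longrightarrow\quad\langle|Y|W\rangle\prec yw .\tag{3.8}$$

By (3.4), the rule applies to $W=A^\theta$, $\varepsilon^\theta$ and $|\nabla\theta_l|^2$, with $w=r^\gamma$, $1$ and $l^{-\xi}$ respectively.

### 3.2 Exact statistical equations for the closure error

Let $\psi_t$ solve the unforced reference closure at a scale $l'\le l$, with $\psi_0=\varphi$. Put $Z_t=\int_0^t(\psi_s,f'(s))\,ds$, where $f'$ is a copy of $f$. The velocity driving $\psi$, the forcing $f'$ and a fixed steady sample $\theta_l$ are taken independent.

In each realization $|\psi_t|_s\le|\varphi|_s$ for $1\le s\le\infty$. Nash's inequality gives $|\psi_t|_2\to0$, and so

$$\int_0^\infty dt\int\varepsilon^\psi d^3x=|\varphi|_2^2 .\tag{3.9}$$

All moments of $\sup_t|Z_t|$ are bounded uniformly in $l'$ (Appendix A).

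The adjoint of the propagator is the propagator of the reversed flow, which has the same law. Hence $Z_\infty$ is distributed as $(\theta_{l'},\varphi)$, where $\theta_{l'}$ is the steady reference closure. The variable

$$X_t=(\theta_l,\psi_t)+Z_t$$

therefore interpolates between the two closures. Indeed $X_0=(\theta_l,\varphi)$, while $\langle(\theta_l,\psi_t)^2\rangle\to0$ because pair separations are transient and $C_l(\infty)=0$.

Itô's formula gives

$$\frac d{dt}\langle\Phi(X_t)\rangle=\Big\langle K\Phi'\,(\theta_l,\Delta\psi_t)+\tfrac12\Phi''\big(Q_{l'}[\theta_l\nabla\psi_t]+F[\psi_t]\big)\Big\rangle .$$

Stationarity of $\theta_l$, used at frozen $(\psi_t,Z_t)$, gives

$$0=\Big\langle K\Phi'\,(\Delta\theta_l,\psi_t)+\tfrac12\Phi''\big(Q_l[\psi_t\nabla\theta_l]+F[\psi_t]\big)\Big\rangle .$$

Incompressibility implies $Q_{l'}[\theta_l\nabla\psi]=Q_{l'}[\psi\nabla\theta_l]$. Subtracting and integrating in time, we obtain

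$$\mathcal E\equiv\langle\Phi((\theta_{l'},\varphi))\rangle-\langle\Phi((\theta_l,\varphi))\rangle=\frac12\int_0^\infty\big\langle\Phi''(X_t)\,T[\psi_t\nabla\theta_l]\big\rangle\,dt .\tag{3.10}$$

Here $T=Q_{l'}-Q_l=D_l-D_{l'}$, and $|T|\lesssim l^\xi(1+r/l)^{-N}$ by (3.2). This is an instance of the duality method for Markov processes (Ethier & Kurtz 1986).

Introduce the translation-invariant measure

$$\nu[G]=\int_0^\infty dt\int d^3z\,\big\langle G(\psi_t(\cdot+\boldsymbol z),Z_t)\big\rangle ,$$

and let $\mathbb E$ denote integration against the product of $\nu$ and the law of $\theta_l$. In (3.10) we may replace $\psi(\boldsymbol x)\psi(\boldsymbol y)$ by $-A^\psi/2$, because $T$ is divergence free. Homogeneity of $\theta_l$ then gives, with $X=(\theta_l,\psi)+Z$ and $\boldsymbol z=0$,

$$\mathcal E=-\frac14\int d^3r\;T_{ij}(\boldsymbol r)\;\mathbb E\big[\Phi''(X)\,A^\psi\,\nabla_i\theta_l(\boldsymbol x)\nabla_j\theta_l(\boldsymbol y)\big].\tag{3.11}$$

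We also need the equation for a squared increment. Let $\vartheta$ be either $\theta_l$ or $\psi$, with generator $\mathcal L$ and coefficients $Q_\vartheta$, $D_\vartheta$. The chain rule gives

$$\begin{aligned}\mathcal LA&=K(\Delta_x+\Delta_y)A+Q_\vartheta:\nabla_x\nabla_yA-\varepsilon(\boldsymbol x)-\varepsilon(\boldsymbol y)\\&=D_\vartheta:\nabla_r\nabla_rA+\big(KI-\tfrac14D_\vartheta\big):\nabla_z\nabla_zA-\varepsilon(\boldsymbol x)-\varepsilon(\boldsymbol y).\end{aligned}\tag{3.12}$$

For $\vartheta=\theta_l$ the forcing adds $2[F(0)-F(r)]$.

Let $\omega=(1+Z^2)^M$, with the integer $M$ large enough to dominate $\Phi''$, $\Phi'''$ and $\Phi''''$. A bar will denote the average over directions of $\boldsymbol r$. Then

$$\nu[\omega\,\varepsilon^\psi(0)]\lesssim1,\qquad\overline{\nu[\omega A^\psi]}\le\nu[\omega\,\varepsilon^\psi(0)]\,S_{l'}(r).\tag{3.13}$$

The first bound follows from (3.9) and the moments of $\sup|Z_t|$. For the second, apply Itô's formula to $\omega\int A^\psi d^3z$ on $0\le t\le t_1$. Convexity gives $\mathcal L\omega\ge0$, and the initial value is non-negative. The final value is at most $r^2\langle\omega|\nabla\psi_{t_1}|_2^2\rangle$, which is integrable in $t_1$ and so tends to zero along a sequence. Hence $\nabla\cdot(D_{l'}\nabla\nu[\omega A^\psi])\le2\nu[\omega\varepsilon^\psi(0)]$. Radial integration, done before letting $t_1\to\infty$, proves the claim. Final-time terms are removed in the same way below.

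Taking $\omega=1$ in (3.13), we find from (3.11)

$$|\mathcal E|\lesssim\sup|\Phi''|\,|\varphi|_2^2\,l^{-\xi}\int|T|\,r^\gamma(1+r)^\xi d^3r\lesssim\sup|\Phi''|\,|\varphi|_2^2\,l^{p}.$$

Letting $l'\to0$ proves the last assertion of (A).

### 3.3 The constant-flux law under a weight

The two fields in (3.11) are coupled by $\Phi''(X)$. We now show that, to leading order, this weight changes the amplitude of a small increment but not its dependence on $\boldsymbol r$. This is a quantitative form, valid down to $r=0$, of the fusion rule for a pair of points (L'vov & Procaccia 1996; Bernard, Gawędzki & Kupiainen 1998).

Define the smoothed weight

$$\Psi=\Phi''\big((\theta_l,P\psi)+Z\big),\qquad\Lambda=l^{\alpha/2},$$

and let $\Psi'$, $\Psi''$ be the next two derivatives of $\Phi$ at the same argument. Two cases are treated together:

- *Case $\theta$.* Here $\vartheta=\theta_l$ and $g=P\psi$, and $[\![\cdot]\!]$ is the average over $\theta_l$ at frozen $(\psi,Z)$.
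- *Case $\psi$.* Here $\vartheta=\psi$ and $g=P\theta_l$, and $[\![\cdot]\!]=\mathbb E[\varepsilon^\theta(0)\;\cdot\;]$.

In both cases the argument of $\Psi$ is $(\vartheta,g)+Z$. At $\boldsymbol z=0$, put

$$u(\boldsymbol r)=[\![\Psi A^\vartheta]\!],\qquad e=[\![\Psi\varepsilon^\vartheta(0)]\!].$$

Let $\partial G$ be the derivative of a functional $G$ under translation of $\vartheta$ alone. For example, $\partial\Psi=\Psi'\,(\nabla\vartheta,g)$. Translation invariance gives

$$[\![G\,\nabla_zA]\!]=-[\![(\partial G)A]\!],\tag{3.14}$$

and likewise with $\varepsilon(\boldsymbol z)$ in place of $A$.

Introduce the divergence-free field $\boldsymbol U=Q_\vartheta*(g\nabla\vartheta)$. The cross-variation of $(\vartheta,g)$ and $A$ due to the velocity is

$$\big[\boldsymbol U(\boldsymbol x)\cdot\nabla_x+\boldsymbol U(\boldsymbol y)\cdot\nabla_y\big]A=\nabla_r\cdot\big([\boldsymbol U(\boldsymbol x)-\boldsymbol U(\boldsymbol y)]A\big)+\tfrac12[\boldsymbol U(\boldsymbol x)+\boldsymbol U(\boldsymbol y)]\cdot\nabla_zA .$$

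Apply Itô's formula to $\Psi A$. Use stationarity in case $\theta$ and integration over time in case $\psi$, and remove the $\boldsymbol z$-derivatives by (3.14). The result is the exact equation

$$\nabla\cdot(D_\vartheta\nabla u)=2e+E_0+\nabla\cdot\boldsymbol E_1,\tag{3.15}$$

where

$$\begin{aligned}
\boldsymbol E_1&=-[\![\Psi'\,(\boldsymbol U(\boldsymbol x)-\boldsymbol U(\boldsymbol y))\,A]\!],\\
E_0&=[\![\Psi\,(\varepsilon(\boldsymbol x)+\varepsilon(\boldsymbol y)-2\varepsilon(0))]\!]-[\![YA]\!]-J,\\
Y&=\mathcal L\Psi+\big(KI-\tfrac14D_\vartheta\big):\partial\partial\Psi-\tfrac12\,\partial\cdot\big[\Psi'(\boldsymbol U(\boldsymbol x)+\boldsymbol U(\boldsymbol y))\big],\\
\mathcal L\Psi&=K\Psi'\,(\Delta\vartheta,g)+\tfrac12\Psi''\,\big(Q_\vartheta[g\nabla\vartheta]+F_1\big).
\end{aligned}$$

In case $\theta$, $F_1=F[g]$, and $J$ is the forcing contribution

$$J=2[F(0)-F(r)]\,[\![\Psi]\!]+2\,[(F*g)(\boldsymbol x)-(F*g)(\boldsymbol y)]\,[\![\Psi'\,(\vartheta(\boldsymbol x)-\vartheta(\boldsymbol y))]\!]=O(\omega r).$$

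In case $\psi$, $F_1=F[\psi]$, and $J$ is the boundary term at $t=0$. It satisfies $J\prec r^2|\nabla\varphi|_2^2$ by (3.8). In both cases $F_1\le F(0)|\varphi|_1^2$.

We estimate the remaining factors by averaging over $\theta_l$ only, at frozen $(\psi,Z)$.

*Factors with one derivative.* The quantities $(\nabla\vartheta,g)$, $\boldsymbol U$, $\nabla\boldsymbol U$ and the transverse Fourier components of $g\nabla\vartheta$ all have a common form. It is $(\nabla\theta_l,GP\psi)$ in case $\theta$ and, after an integration by parts, $-(\nabla\theta_l,P(G\psi))$ in case $\psi$. The function $G$ is either uniformly bounded or a translate of $\nabla Q_\vartheta$, which is uniformly bounded in $L^2$. Since $\psi$ is bounded in $L^1\cap L^\infty$, (3.5) bounds all their moments. The same then holds for $Q_\vartheta[g\nabla\vartheta]$, because $\hat Q$ is integrable.

*Factors with two derivatives.* These are $(\nabla\nabla\vartheta,g)$ and $\partial\cdot\boldsymbol U(\boldsymbol x)=(Q_\vartheta(\boldsymbol x-\cdot):\nabla\nabla\vartheta,g)$. In case $\theta$, (3.6) bounds their moments by $O_\prec(\Lambda^{-1/2})$. In case $\psi$ the same bound follows from

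$$(H:\nabla\nabla\psi,P\theta_l)=(\nabla_i\nabla_j\theta_l,P(H_{ij}\psi)).$$

Each term of $Y$ contains at most one factor with two derivatives. Therefore

$$\|Y\|_q+\|\partial\partial\Psi\|_q\prec\Lambda^{-1/2}\omega,\qquad\|\partial\Psi\|_q\lesssim\omega,\qquad\|\Psi'(\boldsymbol U(\boldsymbol x)-\boldsymbol U(\boldsymbol y))\|_q\lesssim r\omega .\tag{3.16}$$

Now apply (3.8), and in case $\psi$ also (3.13). The first term of $E_0$ gains a factor $r$ from (3.14), and each term containing $A$ gains a factor $r^\gamma(1+r)^\xi$. Since $\alpha\le\min(1,\gamma)$,

$$|E_0|+|\boldsymbol E_1|/r\prec\Lambda^{-1/2}r^\alpha(1+r)^2 .\tag{3.17}$$

In case $\theta$ this holds pointwise, with an additional factor $\omega$. In case $\psi$ it holds after averaging over directions, uniformly in $l'$.

Integrating (3.15) over a ball gives

$$a_\vartheta\,\bar u'=\tfrac23er+O_\prec\big(\Lambda^{-1/2}r^{1+\alpha}(1+r)^2\big).$$

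Since $u(0)=0$ and $a_\vartheta\gtrsim\min(r,1)^\xi$, it follows that

$$\bar u(r)-e\,S_\vartheta(r)\prec\Lambda^{-1/2}r^{\gamma+\alpha}(1+r)^4,\tag{3.18}$$

again with a factor $\omega$ in case $\theta$. In that case we also need the law without angular averaging:

$$\nabla\nabla(u-eS_l)\prec\omega\,\Lambda^{-1/2}\,l^{\alpha-\xi}(1+r/l)^C .\tag{3.19}$$

Its proof is postponed to Appendix B.

### 3.4 Leading error of the eddy-diffusivity closure

We now evaluate (3.11). By (3.6), (3.8) and (3.13), replacing $\Phi''(X)$ with $\Psi$ costs $O_\prec(l^p\Lambda^{3/2})$. Next,

$$T:\nabla\theta_l(\boldsymbol x)\nabla\theta_l(\boldsymbol y)=\tfrac12\,T:\big(\nabla_r\nabla_r-\tfrac14\nabla_z\nabla_z\big)A^\theta .$$

By (3.14) and (3.16), the $\boldsymbol z$-derivatives contribute $O_\prec(l^{p+2}\Lambda^{-1/2})$. For the $\boldsymbol r$-derivatives we use (3.19), and integrate its remainder with (3.13). The choice of $\Lambda$ gives $\Lambda^{3/2}=l^\alpha\Lambda^{-1/2}=l^{3\alpha/4}$, so

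$$\mathcal E=-\frac18\int(T:\nabla\nabla S_l)\;\mathbb E\big[\Psi\,\varepsilon^\theta(0)A^\psi\big]\,d^3r+O_\prec(l^{p+3\alpha/4}).$$

The factor $T:\nabla\nabla S_l$ is radial and is $O((1+r/l)^{-N})$. We may therefore apply (3.18) in case $\psi$, with the same error. Afterwards we restore $\Phi''(X)$ in place of $\Psi$. An integration by parts, using $T=D_l-D_{l'}$, gives

$$-\frac18\int(T:\nabla\nabla S_l)\,S_{l'}\,d^3r=\frac18\int(a_l-a_{l'})\,\frac{2r}{3a_l}\,\frac{2r}{3a_{l'}}\,d^3r .$$

Consequently, uniformly in $l'$,

$$\mathcal E=\frac{B_{h,l;l'}}9\int r^2\Big(\frac1{a_{l'}}-\frac1{a_l}\Big)d^3r+O_\prec(l^{p+3\alpha/4}),\tag{3.20}$$

$$B_{h,l;l'}=\tfrac12\,\mathbb E\big[\Phi''(X)\,\varepsilon^\theta(0)\,\varepsilon^\psi(0)\big]\prec1 .\tag{3.21}$$

As $l'\to0$, $a_{l'}$ tends to $a=2D_0r^\xi+O(r^2)$, and $a_l=a+l^\xi R_h(r/l)$. By (3.2) and dominated convergence,

$$\frac19\int r^2\Big(\frac1{a_{l'}}-\frac1{a_l}\Big)d^3r\;\longrightarrow\;\frac19\int\frac{r^2\,l^\xi R_h(r/l)}{a\,a_l}\,d^3r=c(h)\,l^p+O(l^{p+\gamma}).\tag{3.22}$$

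It remains to show that (3.21) has a limit independent of the filter. Let $\theta^c$ be a coarser closure at a comparable scale, coupled to $\theta_l$ as in (3.7). Put $g=P\psi$ and $\Psi_c=\Phi''((\theta^c,g)+Z)$. By (3.6)–(3.8) and (3.13), the weight in (3.21) can be replaced by $\Psi_c$ for both closures, at a cost $O_\prec(\Lambda^{3/2})$.

Both fields satisfy $\mathcal L\vartheta^2=K\Delta\vartheta^2-\varepsilon^\vartheta+F(0)$. For both, the cross-variation of $\vartheta^2$ with $(\theta^c,g)$ is $\boldsymbol U_c\cdot\nabla\vartheta^2+2\vartheta\,F*g$, with the same field $\boldsymbol U_c=Q_c*(g\nabla\theta^c)$. Joint stationarity and homogeneity then give, at the origin and at frozen $(\psi,Z)$,

$$\big\langle\Psi_c(\varepsilon^\theta-\varepsilon^c)\big\rangle=\big\langle Y_c\,(\theta_l^2-(\theta^c)^2)\big\rangle+2(F*g)\big\langle\Psi_c'\,(\theta_l-\theta^c)\big\rangle,$$

$$Y_c=\mathcal L\Psi_c+K\,\partial\cdot\partial\Psi_c-\partial\cdot(\Psi_c'\boldsymbol U_c).$$

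The factors $\Psi_c'$ and $Y_c$ depend only on $(\boldsymbol v^c,f)$. By (3.7), the last average vanishes and $\theta_l^2-(\theta^c)^2$ may be replaced by $(\theta_l-\theta^c)^2$. The mean of this square is the difference of the two variances, which is $O(l^\gamma)$ by (3.2) and (3.3). The factor $Y_c$ obeys the bound given for $Y$ in (3.16). Rule (3.8) thus yields

$$\big\langle\Psi_c(\varepsilon^\theta-\varepsilon^c)\big\rangle\prec\omega\,\Lambda^{-1/2}l^\gamma .$$

Integrating against $\varepsilon^\psi(0)\,d\nu$, we conclude that the amplitudes (3.21) of the two closures differ by $O(l^\delta)$, uniformly in $l'$.

Choose a sequence of dyadic scales $l'\to0$ along which $B_{h_0,2^{-j};l'}$ converges for every $j$, and call the limits $B_j$. Then $|B_{j+1}-B_j|\lesssim2^{-j\delta}$, so $B_j$ converges to a number $B$. Every admissible closure $(h,l)$ has a coarser closure $(h_0,2^{-j})$ with $2^{-j}\asymp l$. Its amplitude is therefore $B+O(l^\delta)$ as $l'\to0$ along the sequence. Together with (3.20) and (3.22), this proves (2.5).

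For $\Phi=X^2$, (3.9) gives

$$B=F(0)\,|\varphi|_2^2 .\tag{3.23}$$

For higher moments, note that given $\theta_l$ and the history of $\psi$, the variable $Z_t$ is centred with variance $V_t=\int_0^tF[\psi_s]ds$. Integration by parts in time gives

$$\begin{aligned}\mathbb E[X^2\varepsilon^\theta(0)\varepsilon^\psi(0)]&\ge F(0)\Big\langle\int_0^\infty V_t\,\big(-d|\psi_t|_2^2\big)\Big\rangle\\&=F(0)\int_0^\infty\big\langle F[\psi_t]\,|\psi_t|_2^2\big\rangle dt\;\gtrsim\int_0^\infty F[e^{Kt\Delta}\varphi]^2dt>0 .\end{aligned}$$

The last line uses $F[\psi]\lesssim|\psi|_2^2$, Jensen's inequality and $\langle\psi_t\rangle=e^{Kt\Delta}\varphi$. This lower bound does not depend on $l$ or $l'$. The measure $\varepsilon^\theta(0)\varepsilon^\psi(0)\,d\mathbb E$ has the fixed mass (3.23), so Jensen's inequality gives positive lower bounds for all its even moments. Hence $B>0$ for $\Phi=X^{2n}$, which completes (A).

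### 3.5 The tuned closure

The function $R_h$ depends affinely and injectively on $h^2$. By (2.4), $c$ is therefore strictly concave in $h^2$.

Suppose $0\le h\le1$. For small $l'$ the kernel $T$ is positive semidefinite. Then (3.10), (2.5) and (3.23), with $\Phi=X^2$, give $c(h)\ge0$. Adding and subtracting a small bump where $0<h<1$ exhibits $h^2$ as the midpoint of the squares of two other such filters. Strict concavity gives $c(h)>0$.

Cancellation thus requires some amplification. Take any smooth bump $m\ge0$, not identically zero, supported in $(1/4,1/2)$. Set

$$h_\beta^2=h_0^2+\beta m,\qquad0\le\beta\le\beta_1=\frac{\int(1-h_0^2)\,k^{\xi-6}dk}{\int m\,k^{\xi-6}dk}.\tag{3.24}$$

The function $1-h_\beta^2$ is non-positive below $k=1/2$ and non-negative above it, and $k^{5-2\xi}$ is increasing. Hence

$$\int(1-h_\beta^2)\,k^{-1-\xi}dk>2^{2\xi-5}\int(1-h_\beta^2)\,k^{\xi-6}dk\ge0,$$

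so all these filters are admissible.

Next, with $a_\infty=2D_0r^\xi$, write

$$c(h)=\frac{4\pi}9\int_0^\infty\frac{r^4R_h}{a_\infty^2}\,dr-\frac{4\pi}9\int_0^\infty\frac{r^4R_h^2}{a_\infty^2(a_\infty+R_h)}\,dr .\tag{3.25}$$

The first integral is a constant multiple of $\int(1-h^2)k^{\xi-6}dk$. To see this, insert a factor $e^{-\sigma r}$ and exchange the integrations over $r$ and $k$. The $r$-integral equals $k^{2\xi-5}\mathcal I(\sigma/k)$, where

$$\mathcal I(x)=\int_0^\infty s^{1-2\xi}(\sin s-s\cos s)\,e^{-xs}ds .$$

Repeated integration by parts on $s\ge1$ shows that $\mathcal I$ is bounded and has a limit at $x=0$. Dominated convergence then applies as $\sigma\to0$.

At $\beta=\beta_1$ the first term of (3.25) vanishes, so $c(h_{\beta_1})<0$. Since $c(h_0)>0$ and $c(h_\beta)$ is continuous and concave, **there is exactly one $\beta_\star\in(0,\beta_1)$ with $c(h_{\beta_\star})=0$**. We take $h_\star=h_{\beta_\star}$, which proves (B). Finding $\beta_\star$ requires only the quadrature (2.4).

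We turn to (C). For $n=2$, (3.2) gives $|a_l-a|\lesssim l^\xi(l/r)^N$, and the claim follows from (3.3).

For general $n$, call the two correlation functions $C_n$ and $C_n^l$. The constants in the proof of (2.5) depend on $\varphi$ only through a bound on $|\varphi|_1+|\varphi|_\infty+|\nabla\varphi|_2$. Take $\Phi=X^n$ and $h=h_\star$, and polarize. For probes supported in a fixed ball this gives

$$|(C_n-C_n^l,\varphi_1\otimes\cdots\otimes\varphi_n)|\lesssim l^{p+\delta}\prod_i|\varphi_i|_{C^1}.$$

Choosing localized Fourier modes as probes shows that $C_n-C_n^l=O(l^{p+\delta})$ in $H^{-s}_{\rm loc}$, for some $s=s(n)$.

At distinct points, $C_n$ satisfies the steady moment equation

$$\mathcal M_nC_n=-\sum_{i<j}F(\boldsymbol x_i-\boldsymbol x_j)\,C_{n-2},\qquad\mathcal M_n=K\sum_i\Delta_i+\sum_{i<j}Q(\boldsymbol x_i-\boldsymbol x_j):\nabla_i\nabla_j ,$$

where $C_{n-2}$ omits the points $i$ and $j$. The function $C_n^l$ satisfies the same equation with $Q_l$ in place of $Q$. By (3.4) and the remark after (3.2), this replacement produces terms that are $O(l^N)$ for every $N$, together with their derivatives.

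At distinct points $\mathcal M_n$ has smooth coefficients and is elliptic. Indeed, its symbol at $(\boldsymbol p_1,\dots,\boldsymbol p_n)$ vanishes only if $\sum_j(\boldsymbol k\times\boldsymbol p_j)e^{i\boldsymbol k\cdot\boldsymbol x_j}=0$ for all $k\ge1$, and this forces every $\boldsymbol p_j$ to vanish. The interior elliptic estimate on nested compact sets,

$$|w|_{H^{k+2}}\lesssim|\mathcal M_nw|_{H^k}+|w|_{H^{-s}},$$

together with induction on $n$ and Sobolev embedding, now gives (2.6).

A top-hat filter averages over configurations in which each point moves by at most $l$, so it preserves both estimates. The theorem is proved.

## 4. Conclusions and perspectives

In the Kraichnan model, high-order statistics do not need closure coefficients of their own, up to and including order $l^{5-\xi}$. The diffusivity (2.3) serves for all of them, and so does the condition $c(h)=0$. To this order, this answers the question raised by Martins Afonso *et al.* (2003).

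Intermittency enters only through the amplitude (3.21), which is a weighted overlap of the dissipation fields of the scalar and of its adjoint. The filter enters through a separate two-point integral. Damping filters underestimate every even moment, and the amplified band makes up the deficit. It plays the role of stochastic backscatter (Leith 1990) without an additional noise.

Several ideas used here come from elsewhere. Expanding an error in law follows Talay & Tubaro (1990). Cancelling the leading cutoff effect for all observables with one coefficient is the strategy of Symanzik (1983). Conditional averages as LES fields appear in Langford & Moser (1999) and in Bätge & Wilczek (2021).

The result has limits. The constants in the remainders of (2.5) and (2.6) depend on the order of the statistic and on the ratio of the observation scale to the integral scale. Statistics measured at the grid scale itself are not covered. The exponent $5-\xi$ is sharp, but we do not claim that the bound on $\delta$ is. It remains open how many further terms can be cancelled by conditions on $h$, and whether the factorization survives for velocities correlated in time.

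## Appendix A. Proof of Eqs. (3.4)–(3.7)

All bounds are first obtained for solutions started from zero, uniformly in time. They then pass to the steady state.

*Eq. (3.4) for $m=0$.* Given the velocity, $\theta_l(\boldsymbol x)$ is a centred Gaussian variable. Its variance is at most the conditional mean of $\int_0^\infty|F(\boldsymbol r_t)|dt$. Here $\boldsymbol r_t$ is the separation of two backward trajectories with independent molecular noises, and its generator is $D_l:\nabla\nabla$. From any starting point, the mean of this integral is at most

$$G=\int_0^\infty\frac{ds}{s^2a_l(s)}\int_0^s|F(s')|s'^2ds'\lesssim1 .$$

By the Markov property its $q$th moment is at most $q!\,G^q$. Jensen's inequality then bounds all moments of $\theta_l(\boldsymbol x)$, and also gives convergence to the steady state. The same argument bounds all moments of $\int_0^\infty F[\psi_t]dt$, and hence those of $\sup_t|Z_t|$.

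*Eq. (3.4) for $m\ge1$.* Use $l$ and $l^\gamma$ as units of length and time. The diffusivity becomes $\kappa_h$. The covariances of $\nabla^j\boldsymbol v_l$ for $j\ge1$, and of all derivatives of $f$, are bounded.

Assume (3.4) at lower orders. Put $\Theta=\nabla^m\theta_l$ and $n_q=\|\Theta\|_q$, with $q\ge4$ even. Along a fluid trajectory, the advective terms in the equations for $\nabla\theta_l,\dots,\nabla^m\theta_l$ form a triangular linear system that involves only derivatives of $\boldsymbol v_l$. By homogeneity and incompressibility, one-point averages along trajectories equal Eulerian ones. Itô's formula therefore gives

$$\frac{d}{dt}n_q^q\le C(1+n_q^q)-q\kappa_h\langle|\Theta|^{q-2}|\nabla\Theta|^2\rangle .$$

Integration by parts under the homogeneous average gives

$$n_q^q\lesssim\langle|\Theta|^{q-2}|\nabla\Theta|\,|\nabla^{m-1}\theta_l|\rangle\lesssim\langle|\Theta|^{q-2}|\nabla\Theta|^2\rangle^{1/2}\,n_q^{q/2-1}.$$

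The dissipative term is thus at least a constant times $n_q^{q+2}$, and $n_q$ stays bounded.

*Eq. (3.7).* The argument adapts a martingale estimate of Flandoli *et al.* (2021) to a random propagator. Write $\boldsymbol v_l\,dt=\boldsymbol v^c\,dt+d\boldsymbol W$. The independent noise $\boldsymbol W$ has spectral density $O(l^{3+\xi})$, because both filters equal $1$ below a wavenumber comparable to $1/l$.

By (2.3), the Itô correction of $\boldsymbol W$ raises the diffusivity of $\theta_l$ exactly to that of $\theta^c$. Let $g_s$, for $s\le0$, be the backward adjoint solution of the coarser closure with $g_0=g$. Duhamel's formula reads

$$(\theta_l-\theta^c,g)=\int_{s\le0}\big(\theta_l(s)\nabla g_s,\,d\boldsymbol W_s\big).$$

Given $(\boldsymbol v^c,f)$, this is a centred Itô integral, which proves the first part of (3.7).

Its quadratic variation is $\lesssim l^3\int\theta_l^2\,d\mu$, where $d\mu=l^\xi|\nabla g_s|^2d^3x\,ds$. By the energy identity, $\mu$ has mass $\lesssim|g|_2^2$ in every realization. The fields $\theta_l(s)$ and $g_s$ depend on disjoint time intervals, so they are independent. Hence

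$$\Big\langle\Big(\int\theta_l^2d\mu\Big)^q\Big\rangle\lesssim|g|_2^{2q-2}\Big\langle\int\theta_l^{2q}d\mu\Big\rangle\lesssim|g|_2^{2q}.$$

The Burkholder–Davis–Gundy inequality gives the second part.

In particular, the reference closures at scales $2^{-j}$ form a martingale bounded in every $L^q$. Its limit solves the Itô equation with the full velocity and $\kappa_0=0$ (compare Le Jan & Raimond 2002). Estimate (3.7) remains uniform when any $\kappa_0\le1$ is added to every diffusivity. The limits $\kappa_0\to0$ and $j\to\infty$ therefore commute, and the limit is $\theta$.

*Eqs. (3.5) and (3.6).* Join $\theta_l$ to the reference closure at scale $1/4$ by a chain of successively coarser reference closures. This writes $\theta_l=\sum_\lambda\theta^\lambda$, over dyadic scales $l\lesssim\lambda\lesssim1$. Each term is the difference of two consecutive closures, except the last, which is the closure at scale $1/4$.

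Split $g$ with a smooth Fourier cutoff at $k=\lambda^{-1-\sigma}$. By (3.7), the low-wavenumber part contributes $O(\lambda^{3/2-m(1+\sigma)}|g|_2)$ to $\|(\nabla^m\theta^\lambda,g)\|_q$. The other part is $\Delta^Ng_N$, with $|g_N|_1\lesssim\lambda^{2N(1+\sigma)}|g|_1$. By (3.4) it contributes $O(\lambda^{2N\sigma-m}|g|_1)$. Taking $N$ large and renaming $\sigma$, we obtain

$$\|(\nabla^m\theta^\lambda,g)\|_q\lesssim\lambda^{3/2-m-\sigma}|g|_*\qquad\text{for every }\sigma>0.\tag{A1}$$

For the last term of the chain, (A1) follows directly from (3.4). Summing (A1) with $m=0$ and $m=1$ proves (3.5).

For the first bound in (3.6), use (A1) with $m=0$ when $\lambda<\Lambda$. When $\lambda\ge\Lambda$, write $g-Pg=-\int_0^{\Lambda^2}\Delta e^{s\Delta}g\,ds$ and use $m=2$. The two sums are $\sum_{\lambda<\Lambda}\lambda^{3/2}$ and $\Lambda^2\sum_{\lambda\ge\Lambda}\lambda^{-1/2}$, both of order $\Lambda^{3/2}$.

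For the second bound, use $m=2$ when $\lambda\ge\Lambda$. When $\lambda<\Lambda$, use $m=0$ together with

$$(H:\nabla\nabla\theta^\lambda,Pg)=(\theta^\lambda,H:\nabla\nabla Pg),\qquad|H:\nabla\nabla Pg|_*\lesssim\Lambda^{-2}|g|_* .$$

Both sums are of order $\Lambda^{-1/2}$.

## Appendix B. Proof of Eq. (3.19)

We omit the common factor $\omega$. The function $w=u-\bar u$ is even in $\boldsymbol r$ and has zero angular mean. It therefore contains only spherical harmonics of degree $j\ge2$.

*Solutions without source.* Let $b_l$ be the transverse component of $D_l$. On the amplitude $y(r)$ of a harmonic of degree $j$, the operator $D_l:\nabla\nabla$ acts as

$$a_ly''+b_l\big[2y'/r-j(j+1)y/r^2\big].$$

By (3.1) and (3.2), $b_l-a_l=\xi D_0r^\xi+O(r^2+l^\xi)$. Hence $b_l\ge a_l$ for $r_1\le r\le r_0$, where $r_1$ is a large fixed multiple of $l$ and $r_0$ is a small constant.

For $j\ge2$, both $r^2$ and $1/r$ are supersolutions on this interval, and positive constants are supersolutions everywhere. Consider the function equal to $3r_1^2$ for $r\le r_1$ and to $r^2+2r_1^3/r$ for $r\ge r_1$. It is a $C^1$ supersolution on $(0,r_0)$, comparable to $(r+l)^2$. By the maximum principle, a regular solution without source in a ball of radius $r'\le r_0$ satisfies

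$$|y(r)|\lesssim\Big(\frac{r+l}{r'+l}\Big)^2|y(r')|,\qquad r\le r',\tag{B1}$$

uniformly in $j\ge2$.

*The source terms.* Divide the ball $r<r_0$ into the core $r<l$, labelled $\lambda=l$, and dyadic shells $\lambda/2\le r<\lambda$. Restrict $E_0$ and $\boldsymbol E_1$ to one piece. Let $w_\lambda$ be the variational solution, for that source, among even functions with zero angular mean that vanish at $r=r_0$.

On this space, (3.2) and the Poincaré inequality on spheres give

$$\int\nabla w_\lambda\cdot D_l\nabla w_\lambda\gtrsim\int\big[(r+l)^\xi|\nabla w_\lambda|^2+(r+l)^{-\gamma}w_\lambda^2\big].$$

Testing the equation against $w_\lambda$ and using (3.17), we get

$$\Big(\int(r+l)^{-\gamma}w_\lambda^2\Big)^{1/2}\prec\Lambda^{-1/2}\lambda^{\alpha+(3+\gamma)/2}.$$

Let $\mathcal N_s$ be the root mean square over the ball of radius $s$, where $l\le s\le r_0$. For $s\ge\lambda/4$, the last estimate gives $\mathcal N_s(w_\lambda)\prec\Lambda^{-1/2}\lambda^{\gamma+\alpha}$.

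For $s<\lambda/4$, the function $w_\lambda$ has no source in $r<\lambda/2$. Using (B1), averaged over $\lambda/4<r'<\lambda/2$, we find

$$\mathcal N_s(w_\lambda)\prec\Lambda^{-1/2}(s/\lambda)^2\lambda^{\gamma+\alpha}.$$

Since $\gamma+\alpha\le2$, both bounds are $O_\prec(\Lambda^{-1/2}s^{\gamma+\alpha})$. There are $O(\log(1/l))$ pieces. The remainder $w-\sum w_\lambda$ has no source and has bounded boundary values, so it contributes $O(s^2)$ by (B1). Adding the radial estimate (3.18), we obtain

$$\mathcal N_s(u-eS_l)\prec\Lambda^{-1/2}s^{\gamma+\alpha}.\tag{B2}$$

*Derivatives.* Consider a ball of radius $l$ centred at $\boldsymbol r$, with $r\le r_0/2$. By (B2), the root mean square of $u-eS_l$ on this ball is $O_\prec(\Lambda^{-1/2}l^{\gamma+\alpha}(1+r/l)^{7/2})$.

The Fourier representation of $D_l$ gives $|\nabla^mD_l|\lesssim l^{-m}(r+l)^\xi$. With (3.3) and (3.4), this yields $l^m\nabla^m(u-eS_l)\prec1$ on the ball, for every $m$. Rescale the ball to unit size and apply the interpolation inequality

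$$|\nabla^2G|_\infty\lesssim|G|_2^{1-\sigma}\,|G|_{C^m}^{\sigma},$$

in which $\sigma$ can be made arbitrarily small by taking $m$ large. Since $\gamma-2=-\xi$, this proves (3.19) for $r\le r_0/2$.

For $r>r_0/2$ we have $1+r/l\gtrsim l^{-1}$. Then (3.19) follows directly from (3.3) and (3.4), after increasing $C$.

## References

Bätge, T. & Wilczek, M. 2021 Small-scale averaging coarse-grains passive scalar turbulence. *Phys. Rev. Fluids* **6**, 064503.

Bernard, D., Gawędzki, K. & Kupiainen, A. 1998 Slow modes in passive advection. *J. Stat. Phys.* **90**, 519.

Celani, A., Martins Afonso, M. & Mazzino, A. 2006 Coarse-grained description of a passive scalar. arXiv:nlin/0602061.

Ethier, S. N. & Kurtz, T. G. 1986 *Markov Processes: Characterization and Convergence*. Wiley.

Falkovich, G., Gawędzki, K. & Vergassola, M. 2001 Particles and fields in fluid turbulence. *Rev. Mod. Phys.* **73**, 913.

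Flandoli, F., Galeati, L. & Luo, D. 2021 Quantitative convergence rates for scaling limit of SPDEs with transport noise. arXiv:2104.01740.

Galeati, L. 2019 On the convergence of stochastic transport equations to a deterministic parabolic one. arXiv:1902.06960.

Kraichnan, R. H. 1968 Small-scale structure of a scalar field convected by turbulence. *Phys. Fluids* **11**, 945.

Kraichnan, R. H. 1994 Anomalous scaling of a randomly advected passive scalar. *Phys. Rev. Lett.* **72**, 1016.

Kunita, H. 1990 *Stochastic Flows and Stochastic Differential Equations*. Cambridge University Press.

Langford, J. A. & Moser, R. D. 1999 Optimal LES formulations for isotropic turbulence. *J. Fluid Mech.* **398**, 321.

Le Jan, Y. & Raimond, O. 2002 Integration of Brownian vector fields. *Ann. Probab.* **30**, 826.

Leith, C. E. 1990 Stochastic backscatter in a subgrid-scale model: plane shear mixing layer. *Phys. Fluids A* **2**, 297.

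Li, L., Considera, A. L. P. & Thalabard, S. 2026 Simulating passive scalar advection in rough Kraichnan flows. arXiv:2608.29321.

L'vov, V. & Procaccia, I. 1996 Fusion rules in turbulent systems with flux equilibrium. *Phys. Rev. Lett.* **76**, 2898.

Martins Afonso, M., Celani, A., Festa, R. & Mazzino, A. 2003 Large-eddy-simulation closures of passive scalar turbulence: a systematic approach. *J. Fluid Mech.* **496**, 355; arXiv:nlin/0305055.

Meneveau, C. & Katz, J. 2000 Scale-invariance and turbulence models for large-eddy simulation. *Annu. Rev. Fluid Mech.* **32**, 1.

Symanzik, K. 1983 Continuum limit and improved action in lattice theories. I. *Nucl. Phys. B* **226**, 187.

Talay, D. & Tubaro, L. 1990 Expansion of the global error for numerical schemes solving stochastic differential equations. *Stoch. Anal. Appl.* **8**, 483.
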